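\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\Ps}{\mathscr P^{\mathrm s}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\HH}{\mathsf H}
\newcommand{\db}{\bar{\mathsf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
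\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\title{Gradient flow of the infinite-volume free energy\\ for all extensive pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herry and Lebl\'e identified the Langevin dynamics of a lattice system of spins on a compact manifold with the gradient flow of its free energy per site, assuming absolutely summable couplings. For smooth pair potentials, we replace summability by boundedness of the Fourier transform of the couplings. This condition is equivalent to extensivity of the energy, and it allows dipolar, RKKY and mean-field interactions.

At every temperature, the Fokker--Planck--Kolmogorov equation has a unique translation-invariant solution from each translation-invariant initial law. This solution gives the marginals of a unique diffusion. For finite initial free energy it is the only curve of maximal slope, and the limit of the minimizing movement scheme in specific Wasserstein distance. At high temperature it converges exponentially fast to the unique minimizer, with no curvature assumption.

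The Evolution Variational Inequality, on which the summable theory rests, is shown to fail for every non-summable sequence of couplings. We use instead a dimension-free concentration inequality, proved by representing the dynamics as a random motion of product measures.
\end{abstract}

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, Fokker--Planck equations have been studied as steepest descents of a free energy in Wasserstein space. Herry and Lebl\'e \cite{HL} carried this picture over to infinite lattice systems of interacting spins. They assume that the couplings are absolutely summable, which makes the force on each spin bounded and Lipschitz.

Some basic interactions of magnetism, the dipolar one among them, are not summable and have a finite energy per site only because of cancellations. In this paper we treat every smooth translation-invariant pair interaction whose energy is extensive.

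\subsection{General setting}
Let $M$ be a smooth compact connected Riemannian manifold without boundary, and let $\omega=e^{-U}\mathrm{vol}$ be a probability measure with $U$ smooth. We write $\Ps$ for the set of \emph{stationary}, that is translation-invariant, probability measures on $M^{\Zd}$. Given a smooth symmetric potential $\Psi$ on $M\times M$ and real couplings $J_j=J_{-j}$, the energy in a cube $\La$ is
\[
\HH_\La(x)=\frac12\sum_{i,j\in\La}J_{j-i}\Psi(x_i,x_j).
\]
The interaction is \emph{extensive} if
\begin{equation}\label{eq:ext}
\sup_\La\sup_x|\La|^{-1}|\HH_\La(x)|<\infty .
\end{equation}
Unless $\Psi$ is a sum of one-body terms, \eqref{eq:ext} holds exactly when the $J_j$ are the Fourier coefficients of a bounded function (Proposition \ref{prop:ext}). At inverse temperature $\beta$, the free energy $\F$ is the specific relative entropy with respect to $\omega^{\otimes\Zd}$ plus $\beta$ times the energy per site. We equip $\Ps$ with the specific Wasserstein distance $\W$.

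\subsection{Summary of the results}
The following statements hold for every extensive interaction.

\paragraph{Well-posedness of the dynamics.} Let $\beta>0$ and $P_0\in\Ps$ be arbitrary.
\begin{enumerate}
\item The infinite-volume Fokker--Planck--Kolmogorov equation has exactly one solution in $\Ps$ starting from $P_0$. It is H\"older continuous in $P_0$ for the distance $\W$ (Theorem \ref{th:fpk}).
\item The infinite-volume Langevin equation has a stationary weak solution, unique in law, whose marginals are given by this solution (Theorem \ref{th:sde}).
\end{enumerate}

\paragraph{Identification with the gradient flow.} Suppose that $\F(P_0)<\infty$.
\begin{enumerate}
\item The solution is the unique curve of maximal slope of $\F$ in $(\Ps,\W)$ starting from $P_0$, and the squared slope is the specific Fisher information (Theorem \ref{th:gf}).
\item The minimizing movement scheme, posed directly in $(\Ps,\W)$, converges to it in the distance $\W$ (Theorem \ref{th:jko}).
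\end{enumerate}

\paragraph{Long-time behavior.} Under an explicit high-temperature condition on the Fourier transform of the couplings, $\F$ has a unique minimizer. Every solution converges to it exponentially fast, in free energy and in $\W$ (Theorem \ref{th:long}). Nothing is assumed about the curvature of $M$. For the $O(n)$ model the condition is that the oscillation of $\beta\hat J$ be less than $n$, and this constant is optimal in our class.

\paragraph{Comments on the results.}
Uniqueness is derived in \cite{HL} from an Evolution Variational Inequality (EVI). This route is closed here: no EVI holds when $\sum|J_j|=\infty$ (Proposition \ref{prop:evi}). The reason is that the Hessian of the energy has diagonal terms $\sum_jJ_j\nabla_1^2\Psi(x_0,x_j)$, which the operator norm of $J$ does not control. Our substitute is Theorem \ref{th:conc}. It says that, in finite volume, the law of the dynamics at time $t$ inherits every sub-Gaussian bound valid for all product measures. The constant depends only on $t$ and on the operator norm of the interaction.

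In two respects we obtain less than \cite{HL} does for summable couplings. We take $\Psi$ smooth instead of $\mathscr C^3$. Also, we prove that local densities have finite Fisher information at almost every time, but not that they are classical solutions. Non-extensive interactions, such as the Coulomb one, are not treated.

\subsection{Choice of the interactions}
We work in a larger class, which allows anisotropic couplings. Let $E$ be $\R^N$ or $\ell^2(\mathbb N)$, with basis $(e_a)$. We fix:
\begin{itemize}
\item A map $\phi=(\phi_a):M\to E$ with $\sum_a\|\phi_a\|_{\mathscr C^k}<\infty$ for every $k$. We normalize it so that $|\phi|\le1$ and $\|D\phi\|\le1$, and we put $r_a=\|\phi_a\|_\infty+\|\nabla\phi_a\|_\infty$.
\item A \emph{symbol}: a bounded function $\hat J$ from $\mathbb T^d$ to the self-adjoint operators on the complexification of $E$, with Borel entries and $\hat J(-k)=\overline{\hat J(k)}$.
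\end{itemize}
The couplings are $J_j=\int\hat J(k)e^{-ik\cdot j}dk$, with $dk$ normalized. The formal Hamiltonian is
\[
\HH(x)=\frac12\sum_{i,j}\langle\phi(x_i),J_{j-i}\phi(x_j)\rangle .
\]
Every smooth $\Psi$ is covered. Indeed, write $\Psi=\sum c_{ab}\psi_a\otimes\psi_b$ in an eigenbasis of the Laplacian. Choose a positive, rapidly decreasing, monotone sequence $w$ with $|c_{ab}|\le w_{\max(a,b)}^4$. Up to normalization, $\phi_a=w_a\psi_a$ gives $\Psi(x,y)=\langle\phi(x),\Sigma\phi(y)\rangle$ with $\Sigma$ Hilbert--Schmidt.

The symbol is defined at \emph{every} frequency. Its values on null sets matter, since a stationary field may have singular spectrum, and our results hold for each choice of these values. For summable couplings one takes the continuous version and recovers the objects of \cite{HL}, up to the normalizing factor $\frac12$.

\subsection{Examples}
In the $O(n)$ model, $M=S^{n-1}$ with $n\ge2$, $U$ is constant and $\phi$ is the inclusion in $\R^n$. The following non-summable interactions have bounded symbols.
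\begin{itemize}
\item Dipoles: $n=d$ and $J_j=|j|^{-d}(\mathrm{Id}-d\,j\otimes j/|j|^2)$ for $j\ne0$. The value $\hat J(0)$ encodes the demagnetizing field.
\item The RKKY interaction $J_j=\cos(\kappa|j|)/|j|^3$ in $d=3$, for $\kappa\in(0,\pi)$.
\item Almost surely, $J_j=J_{-j}=\pm|j|^{-s}$ with independent signs and any $s>d/2$.
\item The mean-field ferromagnet $\hat J=-\mathbf 1_{\{0\}}$, alone or added to any of the above.
\end{itemize}

\subsection{Connection with the literature}
\paragraph{Gradient flows.} Besides \cite{HL}, gradient flows of specific entropies are constructed for stationary point processes in \cite{EHJM,EHS}. All three works establish an EVI. We use De Giorgi's formulation instead \cite{AGS}. The use of Ekeland's principle for approximate minimizing movements comes from \cite{MS}, where their convergence is proved under an EVI.

\paragraph{Infinite-volume dynamics.} The classical constructions \cite{HS,LR,ADK} require finite range or summability. Specific entropy is used in \cite{DR} to construct stationary weak solutions with irregular drifts. For real spins with a bilinear interaction, the interaction force is Lipschitz in $\ell^2$, and operator norm bounds can be used directly, as in \cite{AH}. This is no longer so on a compact manifold. The passage from concentration to stability in Section \ref{sec:fpk} is a dual form of Yau's relative entropy method \cite{Yau}.

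\paragraph{Decompositions into product measures.} Bauerschmidt and Bodineau \cite{BB} proved a logarithmic Sobolev inequality under a spectral condition, by writing the Gibbs measure as a mixture of product measures. They assume a single-spin inequality that is uniform in the external field. This assumption fails for general $(M,\phi)$, because a strong field can create a double well. Section \ref{sec:long} starts from their decomposition and removes the assumption for translation-invariant interactions. For summable couplings and small $\beta$, finite-volume inequalities of this kind are classical \cite{SZ}.

Theorem \ref{th:conc} is a dynamical counterpart of their decomposition. Its random tilts are those of stochastic localization \cite{El,CE}, which we correlate with random transports. Stochastic mean-field representations of a similar kind are used in physics for quantum dynamics \cite{CCD}.

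\section{Setting and preliminaries}
From now on $\beta$ is absorbed in the symbol, and $\lambda>0$ is a bound on $\sup_k\|\hat J(k)\|$. The letter $\La$ denotes a cube, and limits in $\La$ are taken as it increases to $\Zd$. We write $\KL(\cdot|\cdot)$ and $I(\cdot|\cdot)$ for relative entropy and Fisher information. We write $\dv_U$ and $\Delta_U$ for the divergence and Laplacian associated with $\omega$, acting coordinatewise. A stationary field $u=(u_i)$ is identified with $u_0$, and $\|u\|_P$ is the norm of $u_0$ in $L^2(P)$.

\subsection{Distances between spin measures}
A \emph{joining} is a stationary coupling. For $P,Q\in\Ps$, put
\[
\W^2(P,Q)=\min\E\dist(x_0,y_0)^2,\qquad\db(P,Q)=\min\mathbb P(x_0\ne y_0),
\]
the minima being over joinings. By averaging optimal couplings of the marginals over translations, one sees that these are the limits of the corresponding transport costs per site. Thus $\W$ is the distance of \cite{HL}, and by Kantorovich duality
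\begin{equation}\label{eq:dual}
\db(P,Q)=\lim_\La|\La|^{-1}\sup\{P(f)-Q(f):f\in\mathscr C^\infty(M^\La),\ \osc_if\le1\text{ for all }i\}.
\end{equation}
Here $\osc_i$ is the maximal oscillation in the variable $x_i$. Both distances are weakly lower semi-continuous, hence complete, and $\W^2\le\operatorname{diam}(M)^2\,\db$. Moving each spin of an optimal joining along a geodesic shows that $\W$ is a geodesic distance.

\subsection{The force and the free energy}
Consider a probability space with a measure-preserving action of $\Zd$, and let $\Pi$ be its spectral resolution. Then $J=\int\hat J(k)\Pi(dk)$ is a self-adjoint operator of norm at most $\lambda$ on $E$-valued $L^2$ fields. Its action on a field does not change if the space is enlarged. If $\hat J$ is a trigonometric polynomial, then $(Ju)_i=\sum_jJ_{j-i}u_j$. The finite matrices $J_\La=(J_{j-i})_{i,j\in\La}$ also have norm at most $\lambda$.

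For $P\in\Ps$, write $\phi$ for the field $(\phi(x_i))_i$ and define in $L^2(P)$ the \emph{local field} and the \emph{force}
\[
h=J\phi,\qquad\nabla_i\HH=D\phi(x_i)^*h_i .
\]
Both have norm at most $\lambda$. The free energy is $\F=\Ee+\Hh$, where
\[
\Ee(P)=\lim_\La|\La|^{-1}\KL(P_\La|\omega^\La)=\sup_\La|\La|^{-1}\KL(P_\La|\omega^\La),\qquad\Hh(P)=\tfrac12\E_P\langle\phi(x_0),h_0\rangle .
\]
Under an optimal joining of $P$ and $Q$,
\begin{equation}\label{eq:lip}
\|h(x)-h(y)\|_{L^2}\le\lambda\W(P,Q).
\end{equation}
Hence $\Hh$ is Lipschitz for $\W$, and $\F$ is lower semi-continuous and bounded below. Likewise $P\mapsto\E_P\langle h_0,\psi\rangle$ is Lipschitz for each smooth local $E$-valued function $\psi$.

A symbol $K$ is \emph{local} if it is a trigonometric polynomial with finitely many non-zero entries. A superscript $K$ marks the objects associated with $K$.

\begin{lemma}[Local approximation]\label{lem:loc}
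Suppose that $\lambda_-\le\hat J\le\lambda_+$ with $\lambda_-\le0\le\lambda_+$, and let $\mathfrak m$ be a finite measure on $\Ps$. There are local symbols $K^n$, satisfying the same bounds, such that $\int\|(J-K^n)\phi\|_P^2\,\mathfrak m(dP)\to0$ and $K^n_0\to J_0$ entrywise.
\end{lemma}
\begin{proof}
The compressions of $J$ to the first $N$ coordinates of $E$ converge strongly to $J$. So we may assume $\dim E<\infty$. Then $\|(J-K)\phi\|_P^2\le\int\|\hat J-\hat K\|^2ds_P$, where $s_P$ is the trace of the spectral measure of $\phi$ under $P$. Approximate $\hat J$ in $L^2(dk+\int s_P\,\mathfrak m(dP))$ by continuous functions with values in the convex set $[\lambda_-,\lambda_+]$. Symmetrize under $k\mapsto-k$ and take Fej\'er means.
\end{proof}
We write ``$K\to J$'' for such an approximation, where $\mathfrak m$ charges the finitely many measures and curves under discussion. Both $|\Hh(P)-\Hh^K(P)|$ and $\|\nabla\HH-\nabla\HH^K\|_P$ are at most $\|(J-K)\phi\|_P$. The lemma also provides a jointly measurable version of the force along any measurable curve.

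\subsection{Fisher information and the heat semigroup}
We say that $P$ has \emph{score} $\rho\in L^2(P)$, with $\rho(x)\in T_{x_0}M$, if $\E_P[\dv_UV]=-\E_P[\rho\cdot V]$ for all smooth local vector fields $V(x)\in T_{x_0}M$. We put
\[
\I_0(P)=\|\rho\|_P^2,\qquad\I(P)=\|\rho+\nabla\HH\|_P^2,
\]
and $\I_0=\I=\infty$ if there is no score. The $i$-th logarithmic derivative of $dP_\La/d\omega^\La$ is $\E[\rho_i|x_\La]$. Martingale convergence gives
\[
\I_0(P)=\lim_\La|\La|^{-1}I(P_\La|\omega^\La)=\sup_\La|\La|^{-1}I(P_\La|\omega^\La).
\]
Similarly, for local $K$ we have $\I^K(P)=\lim|\La|^{-1}I(P_\La|\mu_\La^K)$. Here $\mu^K_\La$ is the Gibbs measure, with either free or periodic boundary conditions.

Let $G_s=e^{s\Delta_U}$ be the product heat semigroup. Lower bounds on the Bakry--\'Emery curvature tensorize. The following classical estimates \cite{BGL,Vi} therefore hold for $s\le1$ with constants independent of the volume; the last two lines are their limits per site:
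\begin{gather}
|\nabla G_sf|^2\le e^{Cs}G_s|\nabla f|^2,\qquad\KL(G_s(x,\cdot)|G_s(y,\cdot))\le C\dist(x,y)^2/s,\label{eq:H1}\\
\W(PG_s,QG_s)\le e^{Cs}\W(P,Q),\qquad\W(P,PG_s)\le C\sqrt s,\label{eq:H2}\\
\I_0(PG_s)\le\min(e^{Cs}\I_0(P),C_s),\qquad\partial_s\Ee(PG_s)=-\I_0(PG_s).\label{eq:H3}
\end{gather}
In the same way, the HWI inequality \cite{OV} gives, for local $K$,
\begin{equation}\label{eq:hwi}
\F^K(P)-\F^K(Q)\le\sqrt{\I^K(P)}\,\W(P,Q)+C_K\W^2(P,Q).
\end{equation}

\section{Concentration for the finite-volume dynamics}
For a continuous function $f$ on $M^\La$, let $\sigma(f)$ be the least $\sigma$ such that
\[
\log\nu(e^{sf})\le s\nu(f)+s^2\sigma^2/2\qquad\text{for all product measures $\nu$ and all }s\in\R .
\]
The bounded differences inequality gives $\sigma(f)^2\le\frac14\sum_i(\osc_if)^2$. Talagrand's convex distance inequality \cite{Ta} gives $\sigma(f)\le C\ell$, with $C$ universal, when $f$ is a convex $\ell$-Lipschitz function of $(\phi(x_i))_i\in E^\La$.

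Let $V_i=(\nabla\phi_a(x_i)\cdot\nabla_i)_a$, a family of vector fields indexed by the basis of $E$. Throughout, $\Gamma_t=5e^{4\lambda^2t}$.

\begin{theorem}[Dimension-free concentration]\label{th:conc}
Let $A$ be a symmetric operator on $E^\La$ with $\|A\|\le\lambda$, and let $b\in L^2([0,t];E^\La)$. Let $S$ be the transition kernel from time $0$ to time $t$ for the generator
\[
L=\Delta_U-\sum_{i\in\La}\langle(A\phi)_i+b_i(s),V_i\rangle .
\]
Then, for all continuous $f$ and all product measures $\nu,\pi$,
\begin{equation}\label{eq:conc}
\log\nu(Se^f)-\pi(Sf)\le\tfrac12\Gamma_t\,\sigma(f)^2+\tfrac14\KL(\pi|\nu).
\end{equation}
In particular, $\log Se^f\le Sf+\frac12\Gamma_t\sigma(f)^2$ pointwise.
\end{theorem}

The proof is a maximum principle on pairs of product measures. We tilt each factor at random and then transport it at random. The two noises are correlated so that their cross term produces the interaction. The large drifts are common to the two measures and do not affect their relative entropy.

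\begin{proof}
\emph{Step 0. Reductions.} By Girsanov's theorem, $S(x,\cdot)$ depends continuously in total variation on the drift in $L^2([0,t];L^\infty)$. So we may assume that $\dim E<\infty$ and that $b$ is piecewise constant. Since $G_s$ maps product measures to product measures, $\sigma(G_sf)\le\sigma(f)$, and we may take $f$ smooth. For smooth $F>0$ and $f$, and for $\kappa>0$, put
\[
\Phi(F,f,\kappa)=\max_{\nu,\pi\text{ product}}\{\log\nu(F)-\pi(f)-\kappa\KL(\pi|\nu)\}.
\]
The maximum is attained, by compactness and semi-continuity. The entropy inequality gives $\nu(f)-\pi(f)\le\kappa\KL(\pi|\nu)+\sigma(f)^2/2\kappa$. Hence $\Phi(e^f,f,\kappa)\le\frac12(1+\kappa^{-1})\sigma(f)^2$, and we take $\kappa=\frac14e^{-4\lambda^2t}$.

It now suffices to prove the following for constant $b$ and arbitrary $F,f,\kappa$. With $F_s=e^{sL}F$, $f_s=e^{sL}f$ and $\kappa_s=\kappa e^{4\lambda^2s}$, the function $\Phi(s)=\Phi(F_s,f_s,\kappa_s)$ is non-increasing as long as $\kappa_s\le\frac14$. The entropy of a maximizer is bounded, so this function is continuous. It is therefore enough to show, for each such $s>0$, that
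\begin{equation}\label{eq:dini}
\Phi(s-\eps)\ge\Phi(s)-o(\eps)\qquad\text{as }\eps\downarrow0 .
\end{equation}

\emph{Step 1. Random competitors.} Let $(\nu,\pi)$ be a maximizer at time $s$. Put $m_i=\nu_i(\phi)$ and $m_i'=\pi_i(\phi)$, and define
\[
\alpha_i=\frac{\nu((\phi(x_i)-m_i)F_s)}{\nu(F_s)},\qquad\theta_i=\frac{\nu(V_iF_s)}{\nu(F_s)},\qquad\mathcal N=\lambda^2|\alpha|^2+|\theta|^2 .
\]
Let $\eta,\eta'\in E^\La$ have independent uniform $\pm1$ coordinates, and set
\[
\xi=\lambda\eta,\qquad\zeta=-\lambda^{-1}A\eta+(1-\lambda^{-2}A^2)^{1/2}\eta' .
\]
Then $\E\,\xi\otimes\xi=\lambda^2$, $\E\,\zeta\otimes\zeta=1$ and $\E\,\zeta\otimes\xi=-A$. The operator
\[
\mathcal A_i=\Delta_{U,i}-\langle b_i,V_i\rangle-\frac12\sum_aV_{i,a}^2
\]
is elliptic, with principal symbol at least $\frac12|p|^2$, because $\|D\phi\|\le1$. For small $\eps$ we define random product measures $\nu^\eps,\pi^\eps$ by three operations on each factor.
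\begin{enumerate}
\item[(a)] Multiply $\nu_i$ by $1+\langle\sqrt\eps\,\xi_i+2\eps\lambda^2\alpha_i,\phi-m_i\rangle$, and $\pi_i$ by $1+\langle\sqrt\eps\,\xi_i,\phi-m_i'\rangle$. Both remain probability measures.
\item[(b)] Push both forward by the flow of $\langle\zeta_i,V_i\rangle$ at time $\sqrt\eps$.
\item[(c)] Evolve the first during time $\eps$ with generator $\mathcal A_i+\langle2\theta_i-(Am)_i,V_i\rangle$, and the second with generator $\mathcal A_i-\langle(Am')_i,V_i\rangle$.
\end{enumerate}

\emph{Step 2. Effect on test functions.} For smooth $\psi$, expand $\pi^\eps(\psi)$ up to an error $O(\eps^{3/2})$. The term of order $\sqrt\eps$ is centered. At order $\eps$, products of tilts at distinct sites have mean zero. The second-order term of (b) has mean $\frac12\sum V_{i,a}^2\psi$, which cancels the last term of the $\mathcal A_i$. The cross term of (a) and (b) has mean $-\sum_i\langle(A(\phi-m'))_i,V_i\psi\rangle$. Adding (c), we find
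\[
\E\pi^\eps(\psi)=\pi(\psi)+\eps\pi(L\psi)+O(\eps^{3/2}).
\]
Hence $\E\pi^\eps(f_{s-\eps})=\pi(f_s)+o(\eps)$. The same expansion for $\nu^\eps$, with its two additional terms, gives
\[
\frac{\nu^\eps(F_{s-\eps})}{\nu(F_s)}=1+\sqrt\eps\,(\langle\xi,\alpha\rangle+\langle\zeta,\theta\rangle)+\eps R+O(\eps^{3/2}),\qquad\E R=2\mathcal N .
\]
Since $\frac12\E(\langle\xi,\alpha\rangle+\langle\zeta,\theta\rangle)^2\le\mathcal N$, we obtain
\[
\E\log\nu^\eps(F_{s-\eps})\ge\log\nu(F_s)+\eps\mathcal N-o(\eps).
\]

\emph{Step 3. Effect on the entropy.} Put $\delta=m-m'$. Pinsker's inequality gives $|\delta|^2\le2\KL(\pi|\nu)$. Let $B=\langle\xi_i,\phi-m_i'\rangle$, $B'=\langle\xi_i,\phi-m_i\rangle$ and $D=2\lambda^2\langle\alpha_i,\phi-m_i\rangle$. After (a), the entropy at site $i$ is
\[
\pi_i\Big[(1+\sqrt\eps B)\Big(\log\frac{d\pi_i}{d\nu_i}+\log\frac{1+\sqrt\eps B}{1+\sqrt\eps B'+\eps D}\Big)\Big].
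\]
Its mean is $\KL(\pi_i|\nu_i)+\eps\pi_i[\frac12\E(B-B')^2-D]+o(\eps)$. So (a) adds on average
\[
\eps\big(\tfrac12\lambda^2|\delta|^2+2\lambda^2\langle\alpha,\delta\rangle\big)+o(\eps)\le\eps\big(\tfrac34\lambda^2|\delta|^2+4\lambda^2|\alpha|^2\big)+o(\eps).
\]
Operation (b) preserves relative entropy. By Girsanov's theorem and ellipticity, (c) adds at most $\frac\eps2|A\delta-2\theta|^2\le\eps(\lambda^2|\delta|^2+4|\theta|^2)$. Altogether,
\[
\E\KL(\pi^\eps|\nu^\eps)\le(1+4\lambda^2\eps)\KL(\pi|\nu)+4\eps\mathcal N+o(\eps).
\]

\emph{Step 4. Conclusion.} Use $(\nu^\eps,\pi^\eps)$ as a competitor at time $s-\eps$ and take expectations. This gives $\Phi(s-\eps)\ge\Phi(s)+\eps(1-4\kappa_s)\mathcal N-o(\eps)$, which proves \eqref{eq:dini}.
\end{proof}

\section{Fokker--Planck--Kolmogorov equations in infinite volume}\label{sec:fpk}
\subsection{Formulation and main result}
\begin{definition}
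Let $(P_t)$ be a weakly continuous curve in $\Ps$, and let $u_t(x)\in T_{x_0}M$ be jointly measurable with $e_P(t):=\int_0^t\|u_s\|_{P_s}^2ds<\infty$. The curve is an \emph{approximate solution with error $u$} if, for all smooth local $f$,
\begin{equation}\label{eq:fpk}
P_t(f)-P_0(f)=\int_0^tP_s\Big[\Delta_Uf+\sum_i(u_{s,i}-\nabla_i\HH)\cdot\nabla_if\Big]ds .
\end{equation}
It is a \emph{solution} if $u=0$.
\end{definition}
For $u=0$ this is the dual formulation of \cite{HL}. As usual, \eqref{eq:fpk} extends to time-dependent test functions. The heat flow $P_0G_t$ is an approximate solution with error $\nabla\HH$, so that $e(t)\le\lambda^2t$.

\begin{theorem}[Well-posedness]\label{th:fpk}
Every $P_0\in\Ps$ is the initial value of exactly one solution. For two solutions and $s,t\le T$,
\begin{equation}\label{eq:holder}
\W(P_s,P_t)\le C_T|t-s|^{1/4},\qquad\W(P_t,Q_t)\le C_T\W(P_0,Q_0)^{1/4}.
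\end{equation}
Moreover, for $t>0$, $\Ee(P_t)$ is bounded by a finite constant independent of $P_0$.
\end{theorem}

\subsection{Stability and uniqueness}
\begin{lemma}\label{lem:hc}
Let $P$ be an approximate solution and $K$ a local symbol. Let $S_t$ be the semigroup on $M^\La$ generated by $\Delta_U-\nabla\HH_\La^K\cdot\nabla$. For all smooth $f$ on $M^\La$,
\[
P_t(f)\le P_0(\log S_te^f)+|\La|\eps_P,\qquad\eps_P=\tfrac12e_P(t)+\tfrac12\int_0^t\|(J-K)\phi\|_{P_s}^2ds+o_\La(1),
\]
where $o_\La(1)$ does not depend on $f$.
\end{lemma}
\begin{proof}
The function $v_s=\log S_{t-s}e^f$ satisfies $\partial_sv+\Delta_Uv-\nabla\HH_\La^K\cdot\nabla v=-|\nabla v|^2$. Put $w_i=u_i-\nabla_i\HH+\nabla_i\HH_\La^K$ for $i\in\La$. Then \eqref{eq:fpk} gives
\[
\partial_sP_s(v_s)=P_s(w\cdot\nabla v_s-|\nabla v_s|^2)\le\tfrac14P_s(|w|^2).
\]
Finally, $\nabla_i\HH_\La^K=\nabla_i\HH^K$ outside a boundary layer of fixed width, where both are bounded.
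\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Let $P,Q$ be approximate solutions with $P_0=Q_0$. Then
\begin{equation}\label{eq:stab}
\db(P_t,Q_t)^2\le\tfrac12\Gamma_t\,(e_P(t)+e_Q(t)).
\end{equation}
Moreover, for every symbol $B$ of norm at most $2\lambda$,
\begin{equation}\label{eq:quad}
\|B\phi\|_{Q_t}^2\le4\|B\phi\|_{P_t}^2+C\lambda^2\Gamma_t\,(e_P(t)+e_Q(t)),
\end{equation}
where $C$ is universal.
\end{proposition}
\begin{proof}
Take a local $K$ of norm at most $\lambda$, and let $\osc_if\le1$ for all $i$. Apply Lemma \ref{lem:hc} to $(P,sf)$ and to $(Q,-sf)$ with $s>0$, and then use Theorem \ref{th:conc}. The terms $P_0(S_tf)$ cancel, leaving
\[
s(P_t(f)-Q_t(f))\le|\La|\big(\Gamma_ts^2/4+\eps_P+\eps_Q\big).
\]
Use \eqref{eq:dual}, let $K\to J$ and optimize in $s$. This gives \eqref{eq:stab}.

For \eqref{eq:quad} we may assume that $B$ is local, by Lemma \ref{lem:loc}. The function $f=|B_\La\phi|$ is convex and $2\lambda$-Lipschitz in $\phi$, and $f^2$ is smooth. By Theorem \ref{th:conc}, $Z=f-S_tf(x)$ is sub-Gaussian under $S_t(x,\cdot)$. Hence $\log S_te^{cZ^2}(x)\le1$ with $c^{-1}=C\lambda^2\Gamma_t$. We have
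\[
\tfrac12f^2\le(S_tf(x))^2+Z^2,\qquad-f^2\le-\tfrac12(S_tf(x))^2+Z^2 .
\]
Lemma \ref{lem:hc}, applied to $(Q,cf^2/2)$ and $(P,-cf^2)$, then yields
\[
Q_t(f^2)\le4P_t(f^2)+2c^{-1}\big(3+|\La|(\eps_Q+2\eps_P)\big).
\]
Divide by $|\La|$, let $\La\uparrow\Zd$, and then let $K\to J$.
\end{proof}

\subsection{Proof of Theorem \ref{th:fpk}}
Uniqueness follows from \eqref{eq:stab}. For existence it is enough to work on $[0,T]$.

\paragraph{Step 1. A self-consistent block dynamics.}
Fix a cube $\La$. Let $\Omega$ carry a configuration $x\sim P_0$ and an independent, uniformly shifted tiling of $\Zd$ by copies of $\La$. Let $B$ be the operator on stationary fields that acts as $J_\La$ in each tile. Its norm is at most $\lambda$.

Let $b\in L^2([0,T]\times\Omega;E)$. Conditionally on $\Omega$, run the diffusion of Theorem \ref{th:conc} independently in each tile, starting from $x$, with $A=J_\La$ and field $b$. Call it $X^b$, and put $m^b_t=\E[\phi(X^b_t)|\Omega]$.

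A linear function $\sum_i\langle c_i,\phi(x_i)\rangle$ has $\sigma\le|c|$. Theorem \ref{th:conc} and the entropy inequality bound $|m_t^b-m_t^{b'}|^2$, summed over a tile, by $2\Gamma_T$ times the relative entropy of the two laws in that tile. By Girsanov's theorem, this entropy is at most $\frac14\int_0^t|b-b'|^2$. Averaging over $\Omega$,
\[
\|m_t^b-m_t^{b'}\|_{L^2}^2\le\tfrac12\Gamma_T\int_0^t\|b_s-b_s'\|_{L^2}^2ds .
\]
Thus $b\mapsto(J-B)m^b$ is a contraction for an exponentially weighted norm. Let $b$ be its fixed point, write $X^\La=X^b$, and put $\zeta=\phi(X^\La)-m^b$. The field acting on $X^\La$ is
\[
B\phi(X^\La)+(J-B)m^b=J\phi(X^\La)-(J-B)\zeta .
\]
The laws $P_t^\La$ of $X_t^\La$ therefore form an approximate solution, with $e(T)\le\int_0^T\|(J-B)\zeta_t\|_{L^2}^2dt$.

\paragraph{Step 2. The error is small.}
Given $\Omega$, the field $\zeta_t$ is centered and independent over tiles. Theorem \ref{th:conc} gives, for finitely supported $(c_j)$,
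\[
\E\Big[\Big(\sum_j\langle c_j,\zeta_{t,j}\rangle\Big)^2\Big|\Omega\Big]\le\Gamma_T\sum_j\|\langle c_j,\phi\rangle\|_\infty^2\le\Gamma_T\Big(\sum_ar_a\Big)\sum_{j,a}r_ac_{j,a}^2 .
\]
The correlations of $\zeta_t$ have finite range, so its spectrum is absolutely continuous. Hence $(J\zeta_t)_0$ is the limit of the Fej\'er sums of $\sum_jJ_j\zeta_{t,j}$. Applying the last bound to each coordinate, we get
\[
\|(J-B)\zeta_t\|_{L^2}^2\le C\,\Gamma_T\sum_{j,a}\mathbb P(0\text{ and $j$ lie in different tiles})\,r_a|J_je_a|^2 .
\]
By Parseval's identity, $\sum_j|J_je_a|^2\le\lambda^2$. So the right side tends to $0$ as $\La\uparrow\Zd$, by dominated convergence.

By \eqref{eq:stab}, the curves $P^\La$ converge in $\db$, uniformly on $[0,T]$. By \eqref{eq:lip} we can pass to the limit in \eqref{eq:fpk}, and the limit is a solution.

\paragraph{Step 3. Continuity and entropy.}
Compare a solution with the heat flow started from $P_s$, using \eqref{eq:stab} and \eqref{eq:H2}. This gives the first bound in \eqref{eq:holder}. For the second, put $w=\W(P_0,Q_0)$, which we may assume to lie in $(0,1]$. The first bound settles the case $t\le w$.

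For $t>w$, let $P',Q'$ follow the heat flow from $P_0,Q_0$ until time $w$, and the exact flow afterwards. By \eqref{eq:stab}, $\db(P_t,P_t')^2+\db(Q_t,Q_t')^2\le C_Tw$. Let $(x,y)$ be an optimal joining of $P_0$ and $Q_0$, and put $\nu=G_w(x,\cdot)$ and $\pi=G_w(y,\cdot)$ on $M^\La$. Jensen's inequality and \eqref{eq:conc} give
\[
\nu(\log S_{t-w}e^f)+\pi(\log S_{t-w}e^{-f})\le\Gamma_T\sigma(f)^2+\tfrac14\KL(\pi|\nu).
\]
The last term has mean at most $Cw|\La|$, by \eqref{eq:H1}. Arguing as for \eqref{eq:stab} on $[w,t]$, we get $\db(P_t',Q_t')^2\le C_Tw$. This proves \eqref{eq:holder}.

Finally, let $c_t$ be the maximum of the heat kernel of $(M,\omega)$. Lemma \ref{lem:hc} with $K=0$ gives
\[
P_t(f)\le\log\omega^\La(e^f)+|\La|\big(\log c_t+\lambda^2t/2+o_\La(1)\big).
\]
By the variational formula for entropy, $\Ee(P_t)\le\log c_t+\lambda^2t/2$.\qed

\section{The gradient flow}
We write $|P'|$ for the metric speed of a curve in $(\Ps,\W)$, and $AC^2$ for the absolutely continuous curves with square-integrable speed. The slope of $\F$ is
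\[
|\partial\F|(P)=\limsup_{Q\to P}\frac{(\F(P)-\F(Q))^+}{\W(P,Q)} .
\]

\begin{theorem}[Curves of maximal slope]\label{th:gf}
We have $|\partial\F|^2=\I$ on $\{\F<\infty\}$. If $\F(P_0)<\infty$, the solution of Theorem \ref{th:fpk} is the only $AC^2$ curve from $P_0$ such that
\begin{equation}\label{eq:edi}
\F(P_T)+\frac12\int_0^T\big(|P'|^2+|\partial\F|^2(P_t)\big)dt\le\F(P_0).
\end{equation}
Along it, $|P'|^2=\I(P_t)=-\partial_t\F(P_t)$ for almost every $t$, and $t\mapsto\F(P_t)$ is absolutely continuous.
\end{theorem}

\begin{theorem}[Convergence of the scheme]\label{th:jko}
Let $\F(P_0)<\infty$ and $\tau>0$. Put $P^0=P_0$, and let $P^{k+1}$ minimize $\F+\W^2(P^k,\cdot)/2\tau$ over $\Ps$ up to an error $\tau^2$. Then, for every $T$,
\[
\lim_{\tau\to0}\sup_{t\le T}\W(P^{\lfloor t/\tau\rfloor},P_t)=0,
\]
where $(P_t)$ is the solution starting from $P_0$.
\end{theorem}
The tolerance $\tau^2$ is allowed because $\F$ need not be weakly lower semi-continuous when $\hat J$ is discontinuous.

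\subsection{The chain rule}
A \emph{velocity} of a weakly continuous curve is a field $v_t(x)\in T_{x_0}M$ with $\int\|v_t\|^2_{P_t}dt<\infty$ such that $\partial_tP_t(f)=P_t(\sum_iv_{t,i}\cdot\nabla_if)$ for all smooth local $f$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item A curve with a velocity $v$ is $AC^2$, and $|P'|\le\|v\|$. Every $AC^2$ curve has a velocity with $\|v\|\le|P'|$.
\item If $v$ is a velocity, $\F(P_0)<\infty$ and $\int_0^T\I(P_t)dt<\infty$, then
\[
\F(P_t)-\F(P_0)=\int_0^t\E_{P_s}[v_s\cdot(\rho_s+\nabla_0\HH)]ds .
\]
\item An $AC^2$ curve with $\F(P_0)<\infty$ and $\int_0^T\I(P_t)dt<\infty$ is an approximate solution, with
\begin{equation}\label{eq:defect}
e_P(t)\le2\F(P_t)-2\F(P_0)+\int_0^t(|P'|^2+\I(P_s))ds .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The marginal on $\La$ solves the continuity equation with velocity $(\E[v_i|x_\La])_{i\in\La}$. The finite-dimensional bound on its speed gives $|P'|\le\|v\|$.

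Conversely, for local $f$ let $\mathsf Df$ be the sum of the gradients at site $0$ of all translates of $f$. Stationarity gives $P(\sum_iv_i\cdot\nabla_if)=P(v_0\cdot\mathsf Df)$. A Taylor expansion along an optimal joining gives
\[
|Q(f)-P(f)|\le\|\mathsf Df\|_P\W(P,Q)+C_f\W^2(P,Q).
\]
Hence $|\int P_t(\partial_tf_t)dt|\le\int|P'|\,\|\mathsf Df_t\|_{P_t}dt$ for test functions compactly supported in time. The Riesz representation theorem provides $v$, exactly as in \cite[Thm.~8.3.1]{AGS}.

(2) The finite-dimensional chain rule for the entropy (see \cite[\S10.1.2]{AGS} and \cite{Er}) gives
\[
\KL(P_{t,\La}|\omega^\La)-\KL(P_{0,\La}|\omega^\La)=\int_0^t\sum_{i\in\La}\E\big[\E[\rho_i|x_\La]\cdot\E[v_i|x_\La]\big]ds .
\]
Divide by $|\La|$ and use martingale and dominated convergence. This treats $\Ee$. For local $K$, we have $\Hh^K(P)=P(f)$ with $f$ local and $\mathsf Df=\nabla_0\HH^K$. This gives the formula for $\Hh^K$, and we let $K\to J$.

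(3) Since $P(\Delta_Uf)=-P(\sum_i\rho_i\cdot\nabla_if)$, equation \eqref{eq:fpk} holds with $u=v+\rho+\nabla\HH$. Expand $\|u\|^2$ and use (1) and (2).
\end{proof}

\subsection{Proof of Theorem \ref{th:gf}}
\paragraph{Step 1. Upper bound on the slope.} For local $K$ of norm at most $\lambda$, expanding the quadratic form along an optimal joining gives
\[
\Hh^{J-K}(P)-\Hh^{J-K}(Q)\le\|(J-K)\phi\|_P\W(P,Q)+\lambda\W^2(P,Q).
\]
With \eqref{eq:hwi}, this yields $|\partial\F|(P)\le\sqrt{\I^K(P)}+\|(J-K)\phi\|_P$. Let $K\to J$.

\paragraph{Step 2. Lower bound on the slope.} Let $V(x)\in T_{x_0}M$ be smooth and local. On $M^\La$, consider the vector field whose $i$-th component is the translate $V_i$ if $V_i$ depends only on $x_\La$, and is $0$ otherwise. Let $q$ be the fraction of sites of the first kind. Apply the flow of this field for time $s$ in each tile of an independent, uniformly shifted tiling, and call the resulting law $P^{(s)}$. Then
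\begin{align*}
\W(P,P^{(s)})&\le s\sqrt q\,\|V\|_P+o(s),\\
\Hh(P^{(s)})&=\Hh(P)+sq\,\E_P[\nabla_0\HH\cdot V]+o(s),\\
\Ee(P^{(s)})&\le\Ee(P)-sq\,\E_P[\dv_UV]+o(s).
\end{align*}
The first two lines use the obvious joining. The third follows from the change of variables formula on unions of tiles, and from convexity of the entropy when averaging over the shift. Letting $s\to0$ and then $q\to1$, we obtain
\[
\E_P[\dv_UV-\nabla_0\HH\cdot V]\le|\partial\F|(P)\,\|V\|_P .
\]
If the slope is finite, the Riesz representation theorem gives a score, with $\I(P)\le|\partial\F|^2(P)$.

\paragraph{Step 3. Energy dissipation.} By \eqref{eq:defect}, a curve satisfying \eqref{eq:edi} is a solution. Conversely, let $P$ be the solution. Its marginal $p_t$ on $\La$ solves a Fokker--Planck equation whose drift has $L^2(p_t)$ norm at most $\lambda|\La|^{1/2}$. For $p_t^s=p_tG_s$, the gradient bound in \eqref{eq:H1} gives
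\[
\partial_t\KL(p_t^s|\omega^\La)\le-I(p_t^s|\omega^\La)+e^{Cs}\lambda\big(|\La|\,I(p_t^s|\omega^\La)\big)^{1/2}.
\]
Integrate in $t$, then let $s\to0$ and $\La\uparrow\Zd$. Lower semi-continuity and Fatou's lemma give $\int_0^T\I_0(P_t)dt\le2\Ee(P_0)+\lambda^2T$.

Hence $v=-(\rho+\nabla\HH)$ is a velocity. Lemma \ref{lem:chain} gives $|P'|^2\le\I$ and $\F(P_t)=\F(P_0)-\int_0^t\I$, which imply \eqref{eq:edi}. The right side of \eqref{eq:defect} is non-negative, so $|P'|^2=\I$ almost everywhere.\qed

\subsection{Proof of Theorem \ref{th:jko}}
Constants may depend on $T$ and $\F(P_0)$, and we work on $[0,T+1]$.

\paragraph{Step 1. A discrete dissipation inequality.}
Fix $k$, and put $m(s)=\inf\{\F+\W^2(P^k,\cdot)/2s\}$. This function is non-increasing, concave in $1/s$, and at most $\F(P^k)$. So there is a differentiability point $s\le\tau$ with $-\tau m'(s)\le\F(P^k)-m(\tau)$. At such a point, every minimizing sequence $Q_n$ satisfies $\W^2(P^k,Q_n)\to-2s^2m'(s)$.

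Ekeland's principle provides a minimizing sequence with $|\partial\F|(Q_n)\le\W(P^k,Q_n)/s+o(1)$. Let $\hat P^k$ be a sufficiently late term. Since $\F(P^k)\le\F(P_0)+k\tau^2$, we get $\W^2(P^k,\hat P^k)\le C\tau$, and
\begin{equation}\label{eq:disc}
\F(P^{k+1})+\frac{\W^2(P^k,P^{k+1})}{2\tau}+\frac\tau2\I(\hat P^k)\le\F(P^k)+2\tau^2 .
\end{equation}
Let $\bar P_t$ be a piecewise geodesic interpolation of the $P^k$, and let $\hat P_t=\hat P^{\lfloor t/\tau\rfloor}$. Summing \eqref{eq:disc} gives $\int(|\bar P'|^2+\I_0(\hat P_t))dt\le C$ and $\W(\bar P_t,\hat P_t)\le C\sqrt\tau$.

\paragraph{Step 2. Comparison of Fisher informations.}
If $Q$ has a score, then
\[
\I(Q)=\I_0(Q)-2\mathcal G(Q)+\|\nabla\HH\|_Q^2,\qquad\mathcal G(Q)=\E_Q\big[\langle h_0,\Delta_U\phi(x_0)\rangle+\operatorname{tr}(D\phi^*J_0D\phi)(x_0)\big].
\]
For local symbols this is an integration by parts, and the general case follows from Lemma \ref{lem:loc}. The functional $\mathcal G$ is Lipschitz for $\W$. We compare the two other terms at nearby measures.

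By \eqref{eq:H2}, \eqref{eq:H3} and \eqref{eq:hwi} with $K=0$, the map $Q\mapsto\Ee(QG_\eps)$ is Lipschitz for each $\eps>0$. Also, by \eqref{eq:H3},
\[
e^{-C\eps}\I_0(QG_{2\eps})\le\eps^{-1}\big(\Ee(QG_\eps)-\Ee(QG_{2\eps})\big)\le e^{C\eps}\I_0(Q).
\]
Therefore
\begin{equation}\label{eq:c1}
\I_0(QG_{2\eps})\le e^{C\eps}\I_0(Q')+C_\eps\W(Q,Q').
\end{equation}

Next fix a local $K$ of norm at most $\lambda$, put $B=J-K$, and let $c_K$ be a pointwise bound on $|(K\phi)_0|$. Let $(x,y)$ be an optimal joining of $Q$ and $Q'$. Where $|h_0(x)|>2c_K$, we have $|h_0(x)|\le2|(B\phi)_0(x)|$. Elsewhere, replacing $D\phi(x_0)$ by $D\phi(y_0)$ changes $|\nabla_0\HH(x)|^2$ by at most $Cc_K^2\dist(x_0,y_0)$. Using \eqref{eq:lip}, we get
\begin{equation}\label{eq:c2}
\|\nabla\HH\|_Q^2\le\|\nabla\HH\|_{Q'}^2+C_K\W(Q,Q')+4\|B\phi\|_Q^2 .
\end{equation}

\paragraph{Step 3. An approximate solution near the scheme.}
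Put $R_t=\bar P_tG_{2\eps}$. Then $|R'|\le e^{C\eps}|\bar P'|$ and $\W(R_t,\hat P_t)\le C(\sqrt\eps+\sqrt\tau)$. By Step 2,
\[
\I(R_t)\le\I(\hat P_t)+C\eps\,\I_0(\hat P_t)+C_\eps\sqrt\tau+C_K(\sqrt\eps+\sqrt\tau)+4\|B\phi\|_{R_t}^2 .
\]
Moreover $\F(R_{k\tau})\le\F(P^k)+C\sqrt\eps$, and $\F(R_0)\ge\F(P_0)-o_\eps(1)$ by lower semi-continuity. Insert these bounds and the sum of \eqref{eq:disc} in \eqref{eq:defect}, at the times $k\tau$.

Let $\tilde R$ follow the heat flow from $P_0$ until time $2\eps$, and put $\tilde R_t=R_{t-2\eps}$ afterwards. The first piece has error at most $2\lambda^2\eps$. Passing from grid times to all times costs $O(\tau)$, because the error is monotone and $\|B\phi\|\le2\lambda$. So $\tilde R$ is an approximate solution from $P_0$ with
\[
e_{\tilde R}(t)\le\eta+4\int_0^t\|B\phi\|_{\tilde R_s}^2ds,\qquad\text{where }\lim_{\eps\to0}\limsup_{\tau\to0}\eta=0\text{ for fixed }K .
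\]

\paragraph{Step 4. Conclusion.}
By \eqref{eq:quad}, $\|B\phi\|_{\tilde R_s}^2\le4\|B\phi\|_{P_s}^2+Ce_{\tilde R}(s)$, with $C$ independent of $K$. Gronwall's lemma gives
\[
e_{\tilde R}(T+1)\le C\eta+C\int_0^{T+1}\|(J-K)\phi\|_{P_s}^2ds .
\]
Let $\tau\to0$, then $\eps\to0$, then $K\to J$ along the exact solution. By \eqref{eq:stab}, $\tilde R$ converges uniformly to $P$ in this iterated limit. Since $\W(\tilde R_{t+2\eps},P^{\lfloor t/\tau\rfloor})\le C(\sqrt\eps+\sqrt\tau)$, the theorem follows from \eqref{eq:holder}.\qed

\section{The infinite-volume diffusion}
A \emph{stationary weak solution} of the Langevin equation is a continuous process $X$ in $M^{\Zd}$, with translation-invariant law, such that
\[
f(X_t)-\int_0^t(\Delta_Uf-\nabla\HH\cdot\nabla f)(X_s)\,ds
\]
is a martingale for every smooth local $f$. The force at time $s$ is the one defined under the law of $X_s$.

\begin{theorem}\label{th:sde}
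For every $P_0\in\Ps$ there is a stationary weak solution with $X_0\sim P_0$, and it is unique in law. Its marginals form the solution of Theorem \ref{th:fpk}.
\end{theorem}
\begin{proof}
\emph{Existence.} The coordinates of the processes $X^\La$ of Section \ref{sec:fpk} have drifts bounded in $L^2$, so their laws are tight. Let $X$ be a limit point. It is stationary and has marginals $P_t$.

For local $K$, let $N^K$ be the process displayed above with $\HH^K$ in place of $\HH$. Let $\psi$ be a continuous function of the path up to time $s$, with $|\psi|\le1$. Under the law of $X^\La$,
\[
|\E[\psi(N_t^K-N_s^K)]|\le C_f\int_s^t\|(J-K)\phi\|_{P_r^\La}dr+o_\La(1).
\]
The left side is weakly continuous in the law, and the right side converges by \eqref{eq:lip}. Pass to the limit in $\La$, and then let $K\to J$.

\emph{Uniqueness.} The marginals of a weak solution solve \eqref{eq:fpk}, so they equal $P_t$. Let $X,X'$ be two weak solutions. Suppose inductively that they have the same joint law at times $0=t_0<\dots<t_{k-1}$, and let $t_k>t_{k-1}$. Let $f_0$ be a smooth local function of $k+1$ configurations, and let $f$ be the sum of those of its translates that depend only on $\La$. As a function of its last argument, $f$ has $\sigma(f)^2\le C|\La|$.

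Repeat the proof of Lemma \ref{lem:hc} on $[t_{k-1},t_k]$, using the martingale property and treating the first $k$ arguments as parameters. With Theorem \ref{th:conc}, this gives for either process and all $s\in\R$
\[
s\,\E f\le s\,\E[S_{t_k-t_{k-1}}f]+|\La|(Cs^2+\eps_P).
\]
The expectation on the right is the same for $X$ and $X'$. Use opposite signs of $s$ for the two processes and divide by $|s||\La|$. Then let $\La\uparrow\Zd$, $K\to J$ and $s\to0$. The expectations of $f_0$ agree, which completes the induction.
\end{proof}

\section{Long-time behavior}\label{sec:long}
Suppose that $\lambda_-\le\hat J(k)\le\lambda_+$ for all $k$; recall that $\hat J$ includes the factor $\beta$. Let $\chi$ be the supremum, over $z\in E$, of the operator norm of the covariance of $\phi$ under the probability measure proportional to $e^{\langle z,\phi\rangle-\lambda_+|\phi|^2/2}\omega$. We always have $\chi\le1$. For the $O(n)$ model, $\chi=1/n$ by \cite[Thm.~D.2]{DLS}.

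\begin{theorem}\label{th:long}
Assume that $\chi(\lambda_+-\lambda_-)<1$. Then $\F$ has a unique minimizer $P^*$, and there is a constant $C$ such that, for all $P\in\Ps$,
\begin{equation}\label{eq:slsi}
\F(P)-\F(P^*)\le C\,\I(P).
\end{equation}
Every solution satisfies $\F(P_t)-\F(P^*)+\W^2(P_t,P^*)\le Ce^{-t/C}$ for $t\ge1$.
\end{theorem}

For the mean-field $O(n)$ model, $\hat J=-\beta\mathbf 1_{\{0\}}$, the hypothesis reads $\beta<n$. If $\beta>n$, then $\omega^{\otimes\Zd}$ is a constant solution, while slightly magnetized product measures have smaller free energy. So the threshold cannot be improved.

We absorb $\lambda_+|\phi|^2/2$ in $U$. This leaves the dynamics unchanged and shifts $\F$ by a constant. We may thus assume $-c\le\hat J\le0$, with $\gamma:=1-\chi c>0$.

\subsection{A weighted variance inequality}
The next lemma controls the contribution of the sites where the field is large. Let $\pi$ be a product measure on $M^\La$, and let $\pi_j$ also denote integration in $x_j$. Put $N_j=1-\pi_j$ and $\bar\phi_j=\phi(x_j)-\pi_j(\phi)$.

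\begin{lemma}\label{lem:fock}
Let $T:E^\La\to\R^\La$ be linear, and put $X_i=\sum_j\langle T_{ij},\bar\phi_j\rangle$. There is a universal $C$ such that, with norms in $L^2(\pi)$,
\[
\sum_i\|X_iN_ig\|^2\le C\|T\|^2\sum_i\|N_ig\|^2\qquad\text{for all }g\in L^2(\pi).
\]
\end{lemma}
\begin{proof}
The diagonal part of $T$ satisfies the bound trivially, and removing it at most doubles $\|T\|$. So assume $T_{ii}=0$. Fix $i$, and define the operators $\alpha_jw=\pi_j(\langle T_{ij},\bar\phi_j\rangle w)$ and $\alpha=\sum_j\alpha_j$. Then
\[
X_i=\alpha^*+\sum_j\langle T_{ij},\bar\phi_j\rangle N_j .
\]
For $j\ne k$ the operators $\alpha_j$ and $\alpha_k^*$ commute, so
\[
\|\alpha^*w\|^2\le\|\alpha w\|^2+\sum_j\|\alpha_j^*w\|^2\le\|\alpha w\|^2+4\|T\|^2\|w\|^2 .
\]
Put $u_j=\bar\phi_jN_jg$ and $u_j'=\pi_ju_j$, and note that $\alpha g=(Tu')_i$. All the operators above commute with the projection $N_i$. Hence
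\[
\|X_iN_ig\|\le\|(Tu)_i\|+\|(Tu')_i\|+2\|T\|\|N_ig\| .
\]
Square, sum over $i$, and use $\|u_j'\|\le\|u_j\|\le2\|N_jg\|$.
\end{proof}

\subsection{A uniform logarithmic Sobolev inequality}
\begin{proposition}\label{prop:lsi}
Let $K$ be local with $-c\le\hat K\le0$, and let $\mu$ be its Gibbs measure on a periodic cube $\La$. Then $\Ent_\mu(g^2)\le C\mu(|\nabla g|^2)$ for all smooth $g$, with $C$ independent of $K$ and $\La$.
\end{proposition}
\begin{proof}
\emph{Step 1. The decomposition of \cite{BB}.} Write $\mu\propto e^{\langle\phi,A\phi\rangle/2}\omega^\La$, where $A$ is translation-invariant and $0\le A\le c$. Only finitely many coordinates of $E$ are involved. For $x\sim\mu$, let $y=A^{1/2}\phi(x)+\mathsf g$ with $\mathsf g$ an independent standard Gaussian vector, and put $z=A^{1/2}y$.

Given $y$, the law of $x$ is the product measure $\mu_y=\bigotimes_i\omega_{z_i}$, where $\omega_{z_i}\propto e^{\langle z_i,\phi\rangle}\omega$. The law of $y$ is $e^{-W}dy$, with $\nabla^2W=1-A^{1/2}\Cov_{\mu_y}(\phi)A^{1/2}\ge\gamma$. We write $\E$ for the average over $y$.

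Let $F(y)=\mu_y(g^2)$. Then $\nabla F=A^{1/2}\Cov_{\mu_y}(\phi,g^2)$. The log-Laplace transform of $\phi$ under $\mu_y$ has Hessian at most $\chi$, so the entropy inequality gives $|\nabla F|^2\le2\chi c\,F\Ent_{\mu_y}(g^2)$. The Bakry--\'Emery criterion for $y$ yields
\begin{equation}\label{eq:sdpi}
\Ent_\mu(g^2)=\Ent(F)+\E\Ent_{\mu_y}(g^2)\le\gamma^{-1}\E\Ent_{\mu_y}(g^2).
\end{equation}

\emph{Step 2. Single-spin inequalities.} Put $Z_i=\sum_ar_a|z_{i,a}|$, which bounds $\langle z_i,\phi\rangle$ and its gradient. The logarithmic Sobolev inequality for $\omega$ gives, for any probability measure $p$ on $M$,
\[
\KL(p|\omega_{z_i})\le CI(p|\omega)+2Z_i\le CI(p|\omega_{z_i})+C(1+Z_i^2).
\]
Rothaus' lemma \cite[Lem.~5.1.4]{BGL} states that $\Ent(g^2)\le\Ent((g-\bar g)^2)+2\Var(g)$, where $\bar g$ is the mean of $g$. It turns the last inequality into
\[
\Ent_{\omega_{z_i}}(g^2)\le C\omega_{z_i}(|\nabla g|^2)+C(1+Z_i^2)\Var_{\omega_{z_i}}(g).
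\]
Put $D_i(y)=\mu_y[(N_ig)^2]$, with $N_i$ relative to $\mu_y$. Tensorization and \eqref{eq:sdpi} give
\begin{equation}\label{eq:defective}
\Ent_\mu(g^2)\le C\mu(|\nabla g|^2)+C\sum_i\E[(1+Z_i^2)D_i].
\end{equation}
Moreover, by bounded perturbation of the Poincar\'e inequality for $\omega$,
\begin{equation}\label{eq:pert}
D_i\le Ce^{2Z_i}\mu_y(|\nabla_ig|^2).
\end{equation}

\emph{Step 3. Removing the weight.} We claim that
\begin{equation}\label{eq:weight}
\sum_i\E[(1+Z_i^2)D_i]\le C_1\sum_i\E D_i .
\end{equation}
Since $Z_i^2\le C\sum_ar_az_{i,a}^2$, it suffices to treat the weight $z_{i,a}^2$, uniformly in $a$. By translation invariance, $\E z=A\mu(\phi)$ is constant in $i$, so $|\E z_{i,a}|\le c$. We may therefore replace $z_{i,a}$ by $\tilde z_i=z_{i,a}-\E z_{i,a}$.

We use the Helffer--Sj\"ostrand representation \cite{HSj}. Let $\mathsf P_t$ be the Langevin semigroup of $e^{-W}$, and let $\tau=\int_0^\infty D(\mathsf P_t\,\mathrm{id})\,dt$. Then $\|\tau(y)\|\le\gamma^{-1}$, and $\E[(y-\E y)\psi]=\E[\tau\nabla\psi]$ for smooth $\psi$ that grow, together with their gradient, at most polynomially. Let $T(y)$ consist of the rows $(i,a)$, $i\in\La$, of $A^{1/2}\tau A^{1/2}$. Then $\|T\|\le c/\gamma$, and for functions of $z$,
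\[
\E[\tilde z_i\psi(z)]=\E\sum_j\langle T_{ij},\partial_{z_j}\psi\rangle .
\]
Take $\psi=\tilde z_iD_i$. Since $\partial_{z_j}D_i=\mu_y[\bar\phi_j(N_ig)^2]$ for every $j$, we get, with $X_i$ as in Lemma \ref{lem:fock},
\[
\E[\tilde z_i^2D_i]\le\frac c\gamma\E D_i+\E\big[\tilde z_i\,\mu_y(X_i(N_ig)^2)\big]\le\frac c\gamma\E D_i+\frac12\E[\tilde z_i^2D_i]+\frac12\E\,\mu_y\big(X_i^2(N_ig)^2\big).
\]
Sum over $i$ and apply Lemma \ref{lem:fock} for each fixed $y$. This proves \eqref{eq:weight}.

\emph{Step 4. Conclusion.} Let $R^2=2C_1$. Use \eqref{eq:pert} on $\{Z_i\le R\}$ and \eqref{eq:weight} on the complement:
\[
\sum_i\E D_i\le Ce^{2R}\mu(|\nabla g|^2)+\frac12\sum_i\E D_i .
\]
Combine this with \eqref{eq:weight} and \eqref{eq:defective}.
\end{proof}

\subsection{Proof of Theorem \ref{th:long}}
Let $P,Q\in\Ps$, and let $K,\mu$ be as in Proposition \ref{prop:lsi}. We have
\[
\KL(P_\La|\mu)-\KL(Q_\La|\mu)\le CI(P_\La|\mu).
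\]
By the Otto--Villani theorem \cite{OV}, also $W_2^2(P_\La,\mu)\le CI(P_\La|\mu)$, and likewise for $Q$. Divide by $|\La|$, let $\La\uparrow\Zd$, and then let $K\to J$ for the two measures $P,Q$. We obtain
\begin{equation}\label{eq:two}
\F(P)-\F(Q)\le C\,\I(P),\qquad\W^2(P,Q)\le C(\I(P)+\I(Q)).
\end{equation}
For a solution, $\F(P_1)$ is bounded uniformly by Theorem \ref{th:fpk}. Theorem \ref{th:gf} and \eqref{eq:two} then give $\F(P_t)-\inf\F\le Ce^{-t/C}$ for $t\ge1$. For $1\le t\le s\le t+1$,
\[
\W^2(P_t,P_s)\le\int_t^s\I(P_r)dr\le Ce^{-t/C}.
\]
So $P_t$ converges exponentially fast in $\W$, and its limit minimizes $\F$ by lower semi-continuity. A minimizer has zero slope, hence $\I=0$, and it is unique by \eqref{eq:two}.\qed

\section{Sharpness of the assumptions}
We return to scalar couplings $J_j\Psi(x_i,x_j)$, and assume that $\Psi(x,y)$ is not of the form $u(x)+u(y)$. There are then $p,q\in M$ with
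\[
\delta_\Psi:=\Psi(p,p)+\Psi(q,q)-2\Psi(p,q)\ne0 .
\]
In particular, $\psi=\Psi(\cdot,p)-\Psi(\cdot,q)$ is not constant.

\begin{proposition}\label{prop:ext}
The interaction is extensive if and only if the $J_j$ are the Fourier coefficients of a bounded function.
\end{proposition}
\begin{proof}
Sufficiency follows from $\Psi=\langle\phi,\Sigma\phi\rangle$ and $\|J_\La\|\le\|\hat J\|_\infty$. Conversely, encode configurations in $\{p,q\}^\La$ by signs $s_i$, so that $\Psi(x_i,x_j)=c_0+c_1(s_i+s_j)+\frac14\delta_\Psi s_is_j$. Take independent signs with means $\cos(k\cdot i+\vartheta)$, and average over a uniform phase $\vartheta$. The mean energy differs from that of unbiased signs by
\[
\frac{\delta_\Psi}{16}\sum_{i\ne j\in\La}J_{j-i}\cos(k\cdot(j-i)).
\]
By \eqref{eq:ext}, the Fej\'er means of $\sum_jJ_je^{ik\cdot j}$ are uniformly bounded. Any weak-$*$ limit is the required function.
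\end{proof}

\begin{proposition}\label{prop:evi}
Suppose that $\hat J$ is bounded and $\sum_j|J_j|=\infty$. There is no constant $C$ such that $\W(P_t,Q_t)\le e^{Ct}\W(P_0,Q_0)$ for all solutions with finite initial free energy. In particular, the flow satisfies no Evolution Variational Inequality.
\end{proposition}
\begin{proof}
An EVI implies such a bound \cite{MS}. Suppose that the bound holds. By \eqref{eq:H2} and \eqref{eq:holder} it extends to all initial measures. Changing $(J,\Psi)$ to $(-J,-\Psi)$ if necessary, assume $\sum J_j^+=\infty$.

Since $\psi$ is not constant, there are $z\notin\{p,q\}$ and a unit vector $v\in T_zM$ with $\nabla^2\psi(v,v)<0$. Let $f_0$ be smooth, vanish near $p$ and $q$, and satisfy $\nabla f_0(z)=-v$. Fix a small $s>0$, and put
\[
f=sf_0,\qquad g(y)=\min_x\{\tfrac12\dist(x,y)^2-f(x)\},\qquad z'=\exp_z(sv).
\]
For small $s$ the minimizer is unique and non-degenerate, so $g$ is smooth. It vanishes near $p$ and $q$, and $f(z)+g(z')=s^2/2$. Moreover $\nabla g(z')=sv'$, where $v'$ is the unit tangent of the geodesic at $z'$. By the choice of $v$,
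\[
c_*:=s\big(\nabla\psi(z)\cdot v-\nabla\psi(z')\cdot v'\big)>0 .
\]

Let $D=\{j:0<|j|\le R,\ J_j>0\}$, and mark the sites independently with probability $\delta$. Put the spin $z$ at marked sites, $p$ at unmarked sites belonging to $i+D$ for some marked $i$, and $q$ elsewhere. Call this law $P_0$, and define $Q_0$ in the same way with $z'$. Then $\W^2(P_0,Q_0)\le\delta s^2$, so
\[
P_t(f(x_0))+Q_t(g(x_0))\le\tfrac12\W^2(P_t,Q_t)\le\tfrac12e^{2Ct}\delta s^2,
\]
with equality at $t=0$. By \eqref{eq:fpk}, \eqref{eq:holder} and \eqref{eq:lip}, the left side has a derivative at $t=0$. This derivative is at most $C\delta s^2$.

We now compute it. Only the event that $0$ is marked contributes; let $\eta_0$ be its indicator. The field is finitely dependent, so
\[
\E[\eta_0h_0]=\sum_{j\in D\cup\{0\}}J_j\Sigma\Cov(\eta_0,\phi(x_j))+\delta\hat J(0)\Sigma\,\E\phi(x_0).
\]
For $j\in D$, we have $\delta^{-1}\Cov(\eta_0,\phi(x_j))\to\phi(p)-\phi(q)$ as $\delta\to0$. Hence the derivative, divided by $\delta$, tends to $c_*\sum_{j\in D}J_j+O(1)$, where $O(1)$ is independent of $R$. Letting $R\to\infty$ gives a contradiction.
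\end{proof}

Together with the EVI of \cite{HL}, Proposition \ref{prop:evi} shows that summability is exactly the condition for an EVI to hold. Extensivity alone suffices for the gradient flow to exist, to be unique and to coincide with the Langevin dynamics.

\end{document}
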